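\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\sg}{\mathbb D}
\newcommand{\XX}{\mathbb X}
\newcommand{\VV}{\mathbb V}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bU}{\mathbf U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
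\newcommand{\dt}{\partial_t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Viscous liquid sheets]{Global Well-posedness and Stability of an Infinite Viscous Liquid Sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35R35, 35B35, 76D45, 76E17}
\keywords{Free boundary problem; Navier--Stokes equations; Liquid sheet; Surface tension; Rupture; Morawetz estimate.}

\begin{document}

\begin{abstract}
We study an infinite sheet of incompressible viscous liquid whose two faces are both free and carry surface tension. The motion obeys the Navier--Stokes equations, with no gravity and no supporting wall. We prove that in three dimensions every small Sobolev perturbation of the flat sheet generates a global solution, that the thickness stays uniformly close to a constant, and that the liquid comes to rest. In particular the sheet never ruptures. No symmetry, periodicity or low frequency condition is imposed. In two dimensions we show that the thickness is unstable in the same class. The proof rests on a Morawetz estimate for the weakly damped bending waves, in which their refraction by the varying thickness is cancelled against the tangential momentum, and on a time weighted envelope that makes the contributions of all length scales summable.
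\end{abstract}
\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
A liquid sheet is a layer of liquid that touches no wall. At time $t\ge0$ it fills the region
\[
\Omega(t)=\{(x,y)\in\R^2\times\R:\ \eta_-(t,x)<y<\eta_+(t,x)\},
\]
and both faces $\Sigma_\pm(t)=\{y=\eta_\pm(t,x)\}$ are unknown. The liquid has unit density, viscosity $\mu>0$ and surface tension $\sigma>0$. The ambient pressure is zero and there is no body force. The operators $\nabla$, $\dv$, $\Delta$ without a subscript act in $x$ only. We put
\[
\sg u=\tfrac12\big(\nabla_{x,y}u+(\nabla_{x,y}u)^T\big),\qquad \cN_\pm=(-\nabla\eta_\pm,1),\qquad
H(\eta_\pm)=\dv\frac{\nabla\eta_\pm}{\sqrt{1+|\nabla\eta_\pm|^2}}.
\]
The velocity $u=(u_\parallel,u_3)\in\R^2\times\R$, the pressure $p$ and the pair $\eta=(\eta_+,\eta_-)$ solve
\begin{equation}\label{NS}
\begin{cases}
\dt u+u\cdot\nabla_{x,y}u+\nabla_{x,y}p=\mu\Delta_{x,y}u&\text{in }\Omega(t),\\
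\dv_{x,y}u=0&\text{in }\Omega(t),\\
(2\mu\sg u-pI)\cN_\pm=\pm\sigma H(\eta_\pm)\cN_\pm&\text{on }\Sigma_\pm(t),\\
\dt\eta_\pm=u\cdot\cN_\pm&\text{on }\Sigma_\pm(t),\\
(u,\eta)|_{t=0}=(u_0,\eta_0).
\end{cases}
\end{equation}
The third line balances the stress against the capillary force, and the fourth says that the faces move with the liquid. For a smooth solenoidal field $\psi$ decaying at infinity, \eqref{NS} gives
\begin{equation}\label{weak}
\frac d{dt}\int_{\Omega(t)}u\cdot\psi=\int_{\Omega(t)}\Big(u\cdot(\dt\psi+u\cdot\nabla_{x,y}\psi)-2\mu\,\sg u:\sg\psi\Big)
+\sigma\sum_\pm\int_{\R^2}H(\eta_\pm)\,\psi|_{\Sigma_\pm}\cdot\cN_\pm .
\end{equation}
The choice $\psi=u$ yields the energy identity
\begin{equation}\label{energy}
\frac d{dt}\Big(\frac12\int_{\Omega(t)}|u|^2+\sigma\sum_\pm\int_{\R^2}\big(\sqrt{1+|\nabla\eta_\pm|^2}-1\big)\Big)+2\mu\int_{\Omega(t)}|\sg u|^2=0 .
\end{equation}

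The thickness and the mid-surface of the sheet are
\[
h=\eta_+-\eta_-,\qquad w=\tfrac12(\eta_++\eta_-).
\]
The sheet ruptures if $h$ reaches zero. Every flat sheet at rest is an equilibrium, and we normalize its thickness to $1$. Our subject is the nonlinear stability of this state. Since \eqref{energy} controls only $\nabla h$ in $L^2(\R^2)$, small energy does not by itself keep the two faces apart.

\subsection{Related results}
The linear theory of sheets goes back to Squire \cite{Squire} and Taylor \cite{Taylor}; see Lin \cite{Lin} for the viscous case. There are two families of waves: varicose waves, which change $h$, and sinuous waves, which bend $w$. In contrast with a round jet, a sheet in a passive medium has no growing mode. It is accepted in the physics literature that a viscous sheet cannot rupture in finite time without van der Waals or external forces; see Eggers and Fontelos \cite{EF}. Fontelos, Kitavtsev and Taranets \cite{FKT} proved this conjecture, with exponential decay and for general data, for the one-dimensional long wave model of varicose motion (cf.\ Erneux and Davis \cite{ED}) on a bounded interval. This is the closest earlier result. The model contains no sinuous waves, and a bounded interval has no arbitrarily long waves.

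For the Navier--Stokes equations with a free surface, global results are available in other geometries. Solonnikov \cite{Sol} treated a bounded capillary drop. For an infinite layer on a no-slip bottom under gravity, Beale \cite{Beale} proved small data global existence with surface tension. Without surface tension, Guo and Tice \cite{GT} obtained global existence and decay under a low frequency assumption, which Wang \cite{Wang} later removed. Layers on a no-slip bottom without gravity were studied by Saito \cite{Saito} and, for periodic capillary films with large thickness variations, by Yu \cite{Yu}. Saito and Shibata \cite{SS} considered infinite depth. In these settings Korn's inequality holds (modulo rigid motions for the drop), so the dissipation controls the full velocity gradient. It fails for an infinite sheet, which can bend at almost no viscous cost. For a layer with two free faces and no surface tension, the linear resolvent problem was solved by Oishi \cite{Oishi}.

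To our knowledge, global existence for \eqref{NS} near the flat sheet was open, even for symmetric or compactly supported perturbations. We prove it for general small Sobolev data. This settles the no-rupture conjecture near equilibrium for the full three-dimensional equations.

\section{Main results}

\subsection{Reformulation in flattening coordinates}
Fix a radial $\chi\in C_c^\infty(\R^2;[0,1])$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Let $P_L=\chi(LD)$ for $L\ge0$, where $D=-i\nabla$. For $L>0$ this is convolution with a Schwartz function, so it acts on Lipschitz functions. We extend a pair $g=(g_+,g_-)$ to the slab $\Omega=\R^2\times(-\frac12,\frac12)$ by
\[
\cP g(\cdot,z)=(\tfrac12+z)P_{1/2-z}\,g_++(\tfrac12-z)P_{1/2+z}\,g_- .
\]
Let $\varphi=\cP\eta$ and $\Phi(t,x,z)=(x,\varphi(t,x,z))$. If $J=\p_z\varphi$ is bounded below by a positive constant, $\Phi$ maps $\Omega$ diffeomorphically onto $\Omega(t)$. As in \cite{Beale}, we transform the velocity so that it remains solenoidal:
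\[
u\circ\Phi=M\tilde u,\qquad M=J^{-1}\nabla_{x,z}\Phi .
\]
Let $\VV$ be the space of solenoidal fields in $H^1(\Omega)$, and let $\sg_\Phi f=(\sg(f\circ\Phi^{-1}))\circ\Phi$. Then \eqref{NS} becomes $\dt\eta_\pm=\tilde u_3|_{z=\pm1/2}$ together with
\begin{multline}\label{flat}
\int_\Omega\big(J\dt+\tilde u\cdot\nabla_{x,z}-\dt\varphi\,\p_z\big)(M\tilde u)\cdot M\psi+2\mu\int_\Omega J\,\sg_\Phi(M\tilde u):\sg_\Phi(M\psi)\\
=\sigma\sum_\pm\int_{\R^2}H(\eta_\pm)\,\psi_3|_{z=\pm1/2}\qquad\text{for all }\psi\in\VV .
\end{multline}
With $\langle D\rangle=(1-\Delta)^{1/2}$, define
\begin{gather*}
\XX_1=\langle D\rangle^{-2}\VV\times H^{7/2}(\R^2)^2,\qquad \XX_0=\langle D\rangle^{-2}\VV^*\times H^{5/2}(\R^2)^2,\\
\EE(0,T)=L^5(0,T;\XX_1)\cap W^{1,5}(0,T;\XX_0).
\end{gather*}
By a \emph{solution} on $[0,T]$ we mean a solution of the transformed problem with $\inf J>0$ and $(\tilde u,\eta-\eta_0)\in\EE(0,T)$. A global solution is a solution on every bounded interval.

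\subsection{Statement of the results}
We write $|\cdot|_s$ for the norm of $H^s(\R^2)$ and $\|\cdot\|_p$ for $L^p$ norms. The size of a state is measured by
\[
\cE(t)=\|u(t)\|_{H^3(\Omega(t))}+|\nabla\eta(t)|_3 .
\]

\begin{thm}\label{main}
For all $\mu,\sigma>0$ there is $\eps_0>0$ with the following property. Let $u_0$ be solenoidal, let $h_0=\eta_{0,+}-\eta_{0,-}$, and assume
\[
\cE(0)+\|h_0-1\|_\infty\le\eps_0 .
\]
Then \eqref{NS} has a unique global solution. It is smooth for $t>0$, and
\begin{gather}
\sup_{t\ge0}\|h(t)-1\|_\infty\le C\big(\cE(0)+\|h_0-1\|_\infty\big),\label{m1}\\
\sup_{t\ge1}\big(\|u(t)\|_{H^m(\Omega(t))}+|\nabla\eta(t)|_m\big)\le C_m\cE(0)\quad\text{for every }m,\label{m2}\\
\int_1^\infty\big(\|u(t)\|_\infty+\|\nabla\eta(t)\|_\infty\big)^4dt\le C\cE(0)^4 .\label{m3}
\end{gather}
Moreover,
\begin{equation}\label{m4}
\lim_{t\to\infty}\Big(\|u(t)\|_\infty+\|\nabla\eta(t)\|_\infty+\|h(t)-P_{\sqrt t}\,h_0\|_\infty\Big)=0 .
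\end{equation}
In particular, if $h_0(x)\to1$ as $|x|\to\infty$, then $h(t)\to1$ uniformly.
\end{thm}

The problem also makes sense in two dimensions, with $x\in\R$. There \eqref{m1} is false.

\begin{thm}\label{twod}
In two dimensions there are $c>0$ and a sequence of smooth data, with $\eta_{0,\pm}=\pm\frac12$ and $\|u_0\|_{H^m}\to0$ for every $m$, such that each of the corresponding solutions satisfies $\|h(t)-1\|_\infty\ge c$ at some finite time.
\end{thm}

\begin{rem}
Theorem \ref{main} needs no weight, $L^1$ norm, negative Sobolev norm or boundary compatibility condition. The function $h_0-1$ need not decay, and the mid-surface need not be bounded. Data symmetric about $y=0$ describe a capillary layer on a frictionless plane, so that problem is covered as well. We make no claim about large data. Theorem \ref{twod} asserts instability, not rupture.
\end{rem}

\subsection{Strategy of the proof}
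Surface tension makes \eqref{NS} smoothing. Together with \eqref{energy}, this shows that a small solution persists as long as $\|h-1\|_\infty$ is small (Section \ref{s3}). Everything therefore depends on a pointwise bound for $h$.

Let $(v,W)$ be the average of $u$ across the sheet. For long waves the linearized equations are formally
\[
\dt h+\dv v=0,\qquad \dt v=\tfrac\sigma2\nabla\Delta h+\mu(\Delta v+3\nabla\dv v),\qquad
\dt^2w=2\sigma\Delta w-\tfrac\mu3\Delta^2\dt w .
\]
The pair $(\nabla h,v)$ is parabolic, and $L^2(\R^2)$ is exactly the critical space for bounding $h$. The sinuous waves are damped only at the rate $|\xi|^4$, so their energy has no uniform decay rate. They act on $v$ through a stress of size $|\nabla w|^2$. If one uses only that this stress is bounded in $L^1$, each dyadic length scale $1\le L\le\sqrt t$ may change $h$ by $\cE(0)^2$. The sum grows like $\log t$.

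To remove the logarithm we use the fact that sinuous waves travel. They cross a disc of radius $L$ in time $L$, whereas the thickness needs time $L^2$ to respond. We express this by a local energy estimate of Morawetz type \cite{Mor}; for inviscid water waves such estimates are due to Alazard, Ifrim and Tataru \cite{AIT}. Our multiplier is based on the field $X=x/(|x|+\ell)$ used for the wave equation in \cite{Ste,MS}. We add a nonlocal correction on radial functions, which restores positivity in the plane.

The main obstacle is that the wave speed $\sqrt{2\sigma/h}$ depends on the unknown thickness. The Morawetz identity contains the refraction term $\int W^2X\cdot\nabla h$, which is too large to be treated as an error. However, the corrected tangential velocity $V\approx v+W\nabla w$ satisfies
\[
\dt V\approx\tfrac12\nabla(\sigma\Delta h+W^2).
\]
We test this equation with a field whose divergence is the same multiplier applied to the short wave part of $h$. This cancels the short wave refraction, and the additional capillary term has a good sign (Section \ref{s5}). The long wave part of $h$ is estimated by Duhamel's formula (Section \ref{s6}).

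The two estimates feed into each other across all scales. We close them with a weight $\omega_L(t)$, a space-time analogue of the frequency envelopes of \cite{Tao}. It is built from the dissipation before time $t$ only. This is what makes it summable along the parabola $L^2=1+T-t$.

\subsection{Notation}
We write $A\ls B$ if $A\le CB$, where $C$ depends only on $\mu$, $\sigma$, $\chi$ and the Sobolev indices involved. Integrals with no indicated domain are over $\R^2$, and $\ip\cdot\cdot$ is the corresponding pairing. For $j=0,1$ and $s\in\R$, let $H^{j,s}=\langle D\rangle^{-s}H^j(\Omega)$, with norm $\|\cdot\|_{j,s}$. For a planar vector field, $\sg$ is the symmetric part of $\nabla$. The spectrum of a function is the support of its Fourier transform in $x$.

\section{Local well-posedness and continuation}\label{s3}

The results of this section hold, with the same proofs, when $x\in\R$.

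\subsection{The linear problem}
The orthogonal projection of $L^2(\Omega)^3$ onto solenoidal fields is $\psi\mapsto\psi-\nabla_{x,z}\pi$, where $\pi\in H^1_0(\Omega)$ and $\Delta_{x,z}\pi=\dv_{x,z}\psi$. It is bounded on $H^1(\Omega)$ and commutes with $\langle D\rangle$. By composition with it we regard $\langle D\rangle^{-2}\VV^*$ as a subspace of $(H^{1,-2})^*$. Define $\cA:\XX_1\to\XX_0$ by
\[
\cA(u,\vartheta)=\Big(\psi\mapsto2\mu\int_\Omega\sg u:\sg\psi-\sigma\sum_\pm\ip{\Delta\vartheta_\pm}{\psi_3|_{z=\pm1/2}},\ \ -u_3|_{z=\pm1/2}\Big).
\]

\begin{lem}\label{res}
For $\operatorname{Re}\lambda\ge1$ the operator $\lambda+\cA$ is invertible, and
$|\lambda|\|\bU\|_{\XX_0}+\|\bU\|_{\XX_1}\ls\|(\lambda+\cA)\bU\|_{\XX_0}$.
\end{lem}

\begin{proof}
Since $\cA$ commutes with $\langle D\rangle$, we may work with two fewer horizontal derivatives. Let $(\lambda+\cA)(u,\vartheta)=(F,G)$ and $n=\|F\|_{\VV^*}+|G|_{1/2}$. Test the first equation with $u$, insert $u_3=\lambda\vartheta-G$ on the boundary, and take real parts. Korn's inequality on unit cubes gives $\|u\|_{H^1}\ls\|u\|_2+\|\sg u\|_2$. Hence
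\[
\|u\|_{H^1}^2\ls n\big(\|u\|_{H^1}+|\vartheta|_{3/2}\big).
\]
The second equation gives $|\lambda||\vartheta|_{1/2}\ls\|u\|_{H^1}+n$. Next test with the solenoidal field
\[
\psi_3=\cP\big((1-P_1)|D|\vartheta\big),\qquad\psi_\parallel=-\nabla\Delta^{-1}\p_z\psi_3 .
\]
By Plancherel's theorem $\|\psi\|_{H^j}\ls|\vartheta|_{j+1/2}$ for $j=0,1$. Therefore
\[
|\vartheta|_{3/2}^2\ls|\vartheta|_0^2+(n+\|u\|_{H^1})|\vartheta|_{3/2}+|\lambda|\|u\|_2|\vartheta|_{1/2},
\]
and so $|\vartheta|_{3/2}\ls n+\|u\|_{H^1}$. It follows that $\|u\|_{H^1}+|\vartheta|_{3/2}\ls n$. The equations then bound $\lambda(u,\vartheta)$.

For data with bounded spectrum, a solution is obtained by eliminating $\vartheta=(u_3+G)/\lambda$ and applying the Lax--Milgram lemma to fields with the same spectrum; note that $\operatorname{Re}\lambda^{-1}>0$. General data follow by density.
\end{proof}

Thus Lemma \ref{mr} applies to $\cA$. For $u\in\VV$ we have
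\[
\|u\|_{L^\infty_zL^2_x}\ls\|u\|_2^{1/2}\|u\|_{\VV}^{1/2}\ls\|u\|_{\VV^*}^{1/4}\|u\|_\VV^{3/4}.
\]
Since $(\XX_0,\XX_1)_{4/5,5}\subset(\XX_0,\XX_1)_{3/4,1}$, we obtain
\begin{equation}\label{emb}
\EE(0,T)\subset C\big([0,T];L^\infty_zH^2_x\times H^3(\R^2)^2\big).
\end{equation}

\subsection{The nonlinear problem}

\begin{prop}\label{loc}
There is $\delta_0>0$ such that, if $\cE(0)\le\delta_0$ and $\|h_0-1\|_\infty\le\delta_0$, then \eqref{NS} has a unique solution on $[0,2]$. It satisfies $\|(\tilde u,\eta-\eta_0)\|_{\EE(0,2)}\ls\cE(0)$. It is classical for $t>0$, and for every $m$
\begin{equation}\label{smooth}
\sup_{1\le t\le2}\big(\|(u,\dt u)\|_{H^m(\Omega(t))}+|\nabla\eta|_m\big)\ls\cE(0).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: Existence and uniqueness.} Let $\eta^*=P_1\eta_0$, $\vartheta=\eta-\eta^*$ and $\bU=(\tilde u,\vartheta)$. Since $\nabla_{x,z}^2\varphi(0)\in H^2(\Omega)$, the chain rule gives $\|\bU(0)\|_{\XX_1}\ls\cE(0)$. In \eqref{flat} replace $\dt\varphi$ by $\cP(\tilde u_3|_{z=\pm1/2})$, also inside $\dt M$, and write the system as
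\[
\dt\bU+\cA\bU=\mathcal F(\bU).
\]
Suppose that $\|\bU\|_{\EE(0,3)}$, $\cE(0)$ and $\|h_0-1\|_\infty$ are at most $\delta_1$. By \eqref{emb} and Lemma \ref{prod}, the following quantities are $O(\delta_1)$:
\begin{itemize}
\item $\nabla_{x,z}\Phi-I$ in $L^\infty_t\mathbb A$, where $\mathbb A$ is the algebra of Lemma \ref{prod};
\item $\tilde u$ and $\dt\varphi$ in $L^\infty_tL^\infty_zH^2_x$;
\item $\nabla_{x,z}\tilde u$, $\nabla^2_{x,z}\varphi$ and $\nabla_{x,z}\dt\varphi$ in $L^5_tH^{0,2}$.
\end{itemize}
The coefficients $J$, $M$ and $(\nabla_{x,z}\Phi)^{-1}$ are convergent power series in $\nabla_{x,z}\Phi-I$. Hence $\nabla_{x,z}(M\tilde u)-\nabla_{x,z}\tilde u$, the term $(\dt M)\tilde u$ and the convective term are $O(\delta_1^2)$ in $L^5_tH^{0,2}$. Indeed, each is a sum of products with exactly one factor from the third group. Since $\mathbb A$ acts on $H^{0,2}$ and on test functions in $H^{1,-2}$, the corresponding parts of $\mathcal F$, and the term $(JM^TM-I)\dt\tilde u$, are $O(\delta_1^2)$ in $L^5_t(H^{1,-2})^*$. Finally,
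\[
H(\eta_\pm)-\Delta\vartheta_\pm=\Delta\eta^*_\pm+B(\nabla\eta_\pm):\nabla^2\eta_\pm ,
\]
where $B$ is analytic and $B(0)=0$. This expression lies in $L^5_tH^{3/2}$, while the traces of $H^{1,-2}$ lie in $H^{-3/2}$.

All these terms are built from bounded multilinear maps and power series. So $\mathcal F$ is holomorphic from the complexified ball of radius $\delta_1$ into $L^5(0,3;\XX_0)$, with $\|\mathcal F(0)\|\ls\cE(0)$ and $\|\mathcal F'\|\ls\delta_1$. For $\delta_0\ll\delta_1\ll1$, Lemma \ref{mr} and the contraction principle give a solution with $\|\bU\|_{\EE(0,3)}\ls\cE(0)$. Any other solution that agrees with it at some time is small on a short interval starting at that time. The same Lipschitz bound shows that the two agree on that interval. This proves uniqueness.

\textbf{Step 2: Smoothness in $(t,x)$.} We use Angenent's parameter method \cite{Ang}. For small $(\lambda_0,\lambda)\in\R\times\R^2$, the pair $(\tilde u,\eta)$ evaluated at $((1+\lambda_0)t,x+\lambda t)$ has the same initial data. It solves the same system with $\dt$ replaced by $(1+\lambda_0)^{-1}(\dt-\lambda\cdot\nabla)$. The operator $\nabla$ maps $\XX_1$ to $\XX_0$, and $|\nabla\eta^*|_m\ls\cE(0)$. Hence Step 1 applies on $(0,2)$ to the modified system, for all small complex parameters. Its fixed point is holomorphic in them and is $O(\cE(0))$. Cauchy's estimates give
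\[
\|t^{j+|\alpha|}\dt^j\nabla^\alpha(\tilde u,\eta)\|_{\EE(0,2)}\le C_{j,\alpha}\cE(0),\qquad j+|\alpha|\ge1 .
\]

\textbf{Step 3: Smoothness in $z$.} Fix $0<t_1\le1$. Let $Y_n$ consist of the functions whose pullbacks, with all their $(t,x)$-derivatives, are $O(\cE(0))$ in $L^\infty(t_1,2;H^n(\Omega))$. By Step 2, all derivatives of $\Phi$ are bounded there and $u\in Y_1$. Suppose $u\in Y_n$. The vorticity $\varpi\in Y_{n-1}$ solves $\dt\varpi+\curl(u\cdot\nabla_{x,y}u)=\mu\Delta_{x,y}\varpi$ in distributions. So $\p_z^2\varpi\in Y_{n-1}+\p_zY_{n-1}$, and integration in $z$ gives $\varpi\in Y_n$. Since $u$ is solenoidal, $\p_zu$ is a linear combination of $\varpi$ and $\nabla(u\circ\Phi)$ with smooth coefficients. Thus $u\in Y_{n+1}$, which proves \eqref{smooth}.

Test fields supported in the interior now produce the pressure. The traces of general test fields with bounded support are arbitrary, subject to zero total flux. They give the stress condition, after a function of $t$ is added to $p$.
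\end{proof}

\begin{prop}\label{cont}
Let $\cE(0)\le\eps$ with $\eps$ sufficiently small, and let $n\ge0$ be an integer. If the solution exists on $[0,n]$ and $\|h-1\|_\infty\le\delta_0$ there, then it extends to $[0,n+2]$, and for every $m$
\[
\sup_{1\le t\le n+2}\big(\|(u,\dt u)\|_{H^m(\Omega(t))}+|\nabla\eta|_m\big)\ls\eps,\qquad\int_0^{n+2}\|\sg u\|_2^2\,dt\ls\eps^2,
\]
with constants independent of $n$.
\end{prop}

\begin{proof}
We show by induction that $\cE(j)\le C_1\eps$ for the integers $j\le n$. If this holds up to $j$, Proposition \ref{loc} applies at the times $0,\dots,j$. Then \eqref{energy} on $[1,j+2]$ gives $\|u\|_2+|\nabla\eta|_0\ls\eps$, with a constant independent of $C_1$. Interpolating with \eqref{smooth} for $m=4$, we get
\[
\cE(j+1)\le C\eps^{1/4}\cE(j)^{3/4}\le C_1\eps,
\]
provided $C_1\ge\max(1,C^4)$. The assertions follow from Proposition \ref{loc} and \eqref{energy}.
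\end{proof}

\section{Averaged equations and dissipation estimates}\label{s4}

In Sections \ref{s4}--\ref{s6} we consider a smooth solution on $[0,T]$ under the a priori assumptions
\begin{equation}\label{ap}
\|h-1\|_\infty\le\delta,\qquad\|u\|_{H^m(\Omega(t))}+|\nabla\eta|_m\ls\eps\ \text{ for all }m,\qquad\int_0^T\|\sg u\|_2^2\,dt\ls\eps^2 .
\end{equation}
Here $0<\eps\le\delta$, and $\delta$ is sufficiently small. No constant will depend on $T$.

\subsection{Interpolation estimates}
From now on we use the simpler coordinate $z\in(-\frac12,\frac12)$ given by $y=w+zh$. Write $\bar f=\int_{-1/2}^{1/2}f\,dz$ and $f'=f-\bar f$, and set
\[
v=\overline{u_\parallel},\qquad W=\overline{u_3},\qquad U=(v,W,\nabla w,\nabla h),\qquad D_t=\dt+v\cdot\nabla .
\]
The strain $e=\sg u$ has a horizontal $2\times2$ block $e_\parallel$, a shear part $e_\perp=(e_{13},e_{23})$, and the entry $e_{33}=-\operatorname{tr}e_\parallel$. Define $\kappa(t)\ge0$ by
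\begin{equation}\label{kappa}
\eps\kappa^2=\|e\|_2+|\nabla^2U|_{-2}.
\end{equation}
Then $\kappa\ls1$. One may think of $\kappa$ as the typical frequency of the solution. For functions of $(t,x)$ or $(t,x,z)$ we write
\begin{align*}
f=\cO(\kappa^s)\quad&\text{if}\quad\sup_z|f|_m\ls\eps\kappa^s\ \text{ for all }m,\\
f=\cR\quad&\text{if}\quad\sup_z|f|_m\ls\eps^2\kappa^2\ \text{ and }\ \sup_z\|f\|_{W^{m,1}(\R^2)}\ls\eps^2\kappa\ \text{ for all }m .
\end{align*}
Both classes are preserved by $\nabla$, by traces and integrals in $z$, and by multiplication with $h^{\pm1}$.

\begin{lem}\label{int}
We have $\nabla U=\cO(\kappa)$, $\|U\|_{W^{m,\infty}}\ls\eps\kappa$ and $\nabla^2U,\,e=\cO(\kappa^{3/2})$. Consequently
\begin{equation}\label{rules}
U\otimes U=\cO(\kappa),\qquad U\,\cO(\kappa)=\cR,\qquad\cO(\kappa)\,\cO(\kappa)=\cR .
\end{equation}
\end{lem}

\begin{proof}
The bounds for $\nabla U$, $\nabla^2U$ and $e$ follow by interpolating between \eqref{kappa} and \eqref{ap}. For instance, $|\nabla U|_m^2\ls|\nabla^2U|_{-2}|U|_{2m+2}$. By the Cauchy--Schwarz inequality, the integrals of $|\widehat U|$ over $\{|\xi|\le\kappa\}$, $\{\kappa\le|\xi|\le1\}$ and $\{|\xi|\ge1\}$ are bounded by multiples of $\kappa|U|_0$, $\kappa^{-1}|\nabla^2U|_{-2}$ and $|\nabla U|_1$. Hence $\|U\|_\infty\ls\eps\kappa$. The rest follows from Sobolev's inequality and the Leibniz rule.
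\end{proof}

The next lemma replaces Korn's inequality. Put $d=\|e\|_2+\eps^2\kappa^2$, so that $d\ls\eps\kappa^2$.

\begin{lem}\label{korn}
We have $u'=\cO(\kappa)$, $u_3'=\cO(\kappa^{3/2})$, $\overline{e_\parallel}=\sg v+\cR$ and
\[
\sup_z|u_3'|_0\ls\|e\|_2,\qquad|\nabla v|_0+|\nabla^2W|_{-2}\ls d .
\]
\end{lem}

\begin{proof}
In the new coordinates $\p_y=h^{-1}\p_z$, and the horizontal gradient at fixed $y$ is $\nabla-(\nabla w+z\nabla h)\p_y$. Therefore
\[
\p_zu_3=he_{33},\qquad\p_zu_\parallel=-h\nabla W+h\big(2e_\perp-\nabla u_3'+(\nabla w+z\nabla h)e_{33}\big).
\]
This gives the bounds for $u'$, and $\p_zu=\cO(\kappa)$. It also gives $u_\parallel'=-zh\nabla W+\varrho$, with $\bar\varrho=0$ and $\sup_z|\varrho|_{-1}\ls\|e\|_2$. By \eqref{rules},
\[
e_\parallel=\sg v-zh\nabla^2W+\sg\varrho+\cR .
\]
Averaging in $z$ gives $\overline{e_\parallel}=\sg v+\cR$, and $|\nabla v|_0\ls|\sg v|_0$ in $\R^2$. Multiplying by $z/h$ and then averaging gives the bound for $\nabla^2W$.
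\end{proof}

\subsection{The averaged equations}
Define
\[
K=h^2\,\overline{zu_3'},\qquad F=2\mu h^2\,\overline{ze_\perp},\qquad\Pi=hv+\nabla K .
\]
Then $K,F=\cO(\kappa^{3/2})$ and $|K|_0+|F|_0\ls\|e\|_2$.

\begin{lem}\label{avg}
The following equations hold:
\begin{gather}
\dt h+\dv(hv)=0,\label{mass}\\
D_tw=W+f_1,\qquad hD_tW=2\sigma\Delta w+\dv f_2,\label{wave}\\
\dt\Pi+\dv(hv\otimes v)=\tfrac\sigma2h\nabla\Delta h-2\sigma\Delta w\nabla w+\dv S+\nabla\dv F .\label{mom}
\end{gather}
Here $S=2\mu h(\sg v+\dv v\,I)+\cR$, $f_1,f_2=\cO(\kappa^{3/2})$, and $|f_1|_0+|f_2|_0+|S|_0\ls d$.
\end{lem}

\begin{proof}
Equation \eqref{mass} is conservation of volume. The mean of the two kinematic conditions is the first equation of \eqref{wave}, with
\[
f_1=\tfrac12\sum_\pm(u_3'-u_\parallel'\cdot\nabla\eta_\pm)|_{z=\pm1/2}.
\]
For the capillary terms, let $g_\pm=1+|\nabla\eta_\pm|^2$. We have the identity
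$H(\eta_\pm)\nabla\eta_\pm=\dv\big(g_\pm^{-1/2}\nabla\eta_\pm\otimes\nabla\eta_\pm-g_\pm^{1/2}I\big)$.
Terms that are at least cubic in $\nabla\eta$ belong to $\cR$. Hence
\begin{equation}\label{cap}
H(\eta_\pm)=\Delta\eta_\pm+\dv\cR,\qquad\sum_\pm H(\eta_\pm)\nabla\eta_\pm=2\Delta w\nabla w+\tfrac12\Delta h\nabla h+\dv\cR .
\end{equation}
Taking $\psi=(0,c(x))$ in \eqref{weak} gives
\[
\dt(hW)+\dv(h\,\overline{u_3u_\parallel})=2\mu\dv(h\,\overline{e_\perp})+\sigma\sum_\pm H(\eta_\pm).
\]
Since $\overline{u_3u_\parallel}=Wv+\cR$, this is the second equation of \eqref{wave}, with $f_2=2\mu h\,\overline{e_\perp}+\cR$.

Now take the solenoidal field $\psi=(A,-(y-w)\dv A)$, with $A\in C_c^\infty(\R^2;\R^2)$. On $\Sigma_\pm$ it satisfies $\psi\cdot\cN_\pm=\mp\frac h2\dv A-A\cdot\nabla\eta_\pm$. We obtain
\begin{align*}
\dt\Pi={}&-\dv\big(h\,\overline{u_\parallel\otimes u_\parallel}\big)+\nabla\big(h\,\overline{u_3(u_3-\dt w-u_\parallel\cdot\nabla w)}\big)-\nabla\dv\big(h^2\,\overline{zu_3u_\parallel}\big)\\
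&+2\mu\dv(h\,\overline{e_\parallel})+2\mu\nabla\big(h\,\overline{e_\perp}\cdot\nabla w-h\,\overline{e_{33}}\big)+\nabla\dv F\\
&+\tfrac\sigma2\nabla\big(h(H(\eta_+)-H(\eta_-))\big)-\sigma\sum_\pm H(\eta_\pm)\nabla\eta_\pm .
\end{align*}
In the first line, $\overline{u_\parallel\otimes u_\parallel}=v\otimes v+\cR$ and $\overline{zu_3u_\parallel}=\cR$, while
\[
u_3-\dt w-u_\parallel\cdot\nabla w=u_3'-f_1-u_\parallel'\cdot\nabla w=\cO(\kappa).
\]
Lemma \ref{korn} handles the second line and \eqref{cap} the third. This proves \eqref{mom}.
\end{proof}

We shall also need an equation for the corrected tangential velocity
\[
V=v+W\nabla w+h^{-1}\nabla K .
\]

\begin{lem}\label{tang}
We have $|V|_0\ls\eps$, $|\nabla V|_{-2}\ls\eps\kappa^2$ and
\begin{equation}\label{Veq}
\dt V=\tfrac12\nabla(\sigma\Delta h+W^2)-v\cdot\nabla v+h^{-2}S\nabla h+\dv S_1+G,
\end{equation}
where $|S_1|_{-1}\ls\eps\kappa^2$ and $\|G\|_1\ls\eps^2\kappa^{5/2}$.
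\end{lem}

\begin{proof}
The bounds for $V$ follow from Lemmas \ref{int} and \ref{korn}. By \eqref{mass}--\eqref{mom},
\begin{align*}
D_tv+\dt(h^{-1}\nabla K)&=\tfrac\sigma2\nabla\Delta h-\tfrac{2\sigma}h\Delta w\nabla w+h^{-1}(\dv S+\nabla\dv F)-h^{-2}\dt h\,\nabla K,\\
D_t(W\nabla w)&=\tfrac{2\sigma}h\Delta w\nabla w+\tfrac12\nabla W^2+h^{-1}\dv f_2\,\nabla w+W\nabla f_1-W\sum_j\p_jw\nabla v_j .
\end{align*}
Add these equations; the terms $\Delta w\nabla w$ cancel. Write $h^{-1}\dv S=\dv(S/h)+h^{-2}S\nabla h$. In each of the terms
\[
h^{-1}\nabla\dv F,\qquad h^{-1}\dv f_2\,\nabla w,\qquad W\nabla f_1,\qquad v\cdot\nabla(W\nabla w),
\]
move the derivatives off $F$, $f_2$, $f_1$ and $W\nabla w$ respectively. The divergences so produced give $S_1=S/h+h^{-1}\dv F\,I+\cR$. What remains is a sum of terms of the types
\[
F\,\nabla(h^{-2}\nabla h),\quad f_2\nabla(h^{-1}\nabla w),\quad f_1\nabla W,\quad W\nabla w\,\nabla v,\quad h^{-2}\dt h\,\nabla K .
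\]
Each is a product of two factors whose $L^2$ norms are $\ls\eps\kappa^{3/2}$ and $\ls\eps\kappa$.
\end{proof}

\subsection{The dissipation estimate}

\begin{prop}\label{diss}
It holds that $\int_0^T\kappa^4dt\ls1$.
\end{prop}

\begin{proof}
Let $(\cdot,\cdot)_{-2}$ be the inner product of $H^{-2}$. Lemmas \ref{int}--\ref{avg} give
\[
|\dt\nabla(hW)-2\sigma\nabla\Delta w|_{-2}+|\Delta(hW)|_{-2}+|\Delta\dt w|_{-2}\ls d .
\]
Since $(\nabla(hW),\nabla\Delta\dt w)_{-2}=-(\Delta(hW),\Delta\dt w)_{-2}$, it follows that
\[
\frac d{dt}\big(\nabla(hW),\nabla\Delta w\big)_{-2}\ge\sigma|\nabla\Delta w|_{-2}^2-Cd^2 .
\]
Similarly $|\dt\Pi-\frac\sigma2h\nabla\Delta h|_{-2}\ls d$. Also $\nabla\dt h=-h\nabla\dv v+\cR$, so $|\nabla\dt h|_{-1}\ls d$. As $\dv\Pi=\Delta K-\dt h$,
\[
(\Pi,\nabla\Delta\dt h)_{-2}=-|\nabla\dt h|_{-2}^2-(\Delta K,\Delta\dt h)_{-2}\ge-Cd^2 .
\]
Multiplication by $h-1$ has norm $O(\delta)$ on $H^{-2}$. Therefore
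\[
\frac d{dt}(\Pi,\nabla\Delta h)_{-2}\ge\tfrac\sigma4|\nabla\Delta h|_{-2}^2-Cd^2 .
\]
Both differentiated quantities are $O(\eps^2)$. Integrating in time, and using Lemma \ref{korn} and \eqref{ap}, we find
\[
\eps^2\int_0^T\kappa^4dt\ls\eps^2+\int_0^Td^2\,dt\ls\eps^2+\eps^4\int_0^T\kappa^4dt .
\]
The last term is absorbed.
\end{proof}

\section{Local energy estimates}\label{s5}

\subsection{The time weighted envelope}
Fix $\gamma=\frac18$. Let $Z=(\nabla h,\Pi)$ and
\[
\beta(L)=\eps^{-1}\big|(1+L|D|)^{-\gamma}Z(0)\big|_0 .
\]
Then $\beta\ls1$, $\beta(L)$ decreases to $0$ as $L\to\infty$, and $L^\gamma\beta(L)$ is nondecreasing. For $L\ge1$ and $0\le t\le T$, put $L_t=\sqrt{L^2+t}$ and
\begin{equation}\label{omega}
\omega_L(t)=L^{-\gamma}+\Big(\frac L{L_t}\Big)^{2\gamma}\beta(L_t)+\int_0^t\Big(1+\frac{t-s}{L^2}\Big)^{-\gamma}\kappa(s)^4\,ds .
\end{equation}
We use the following intervals, each intersected with $[0,T]$:
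\begin{gather*}
I_L(t)=[t-L^2,t],\\
I^1_L(t)=[t-4L^2,t-L^2],\qquad I_L^2(t)=[t-5L^2,t-\tfrac12L^2],\qquad I_L^3(t)=[t-6L^2,t].
\end{gather*}
Comparing \eqref{omega} term by term gives
\begin{align}
\omega_\lambda(t)&\le(\lambda/L)^{2\gamma}\omega_L(t)&&\text{if }\lambda\ge L,\label{up}\\
\omega_\lambda(s)&\ls(L/\lambda)^\gamma\omega_L(t)&&\text{if }1\le\lambda\le L\text{ and }s\in I^3_L(t),\label{down}\\
\beta(L)&\ls\omega_L(t)&&\text{if }t\le6L^2 .\label{zero}
\end{align}
For the middle term in \eqref{down}, note that $\lambda_s\le L_t$ and $\lambda/\lambda_s\ls L/L_t$.

A \emph{scale} is a power of $2$ in $[1,2\sqrt{1+T}]$. Given a scale $L$, we split functions as
\[
f=f^\flat+f^\sharp+f^\natural,\qquad f^\flat=P_Lf,\quad f^\sharp=(P_1-P_L)f,\quad f^\natural=(1-P_1)f .
\]
We define
\begin{gather*}
a_L=|\nabla h^\sharp|_0,\qquad b_L=L\|P_{L/2}(\nabla h,hv)\|_\infty,\qquad q_L^2=L^2\eps^2\kappa^4+L\eps^2\kappa^{5/2}+\eps b_L,\\
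\|f\|_*=\inf\big\{\|g_1\|_2+L^{-1/2}\|g_2\|_{4/3}:\ f=g_1+g_2\big\}.
\end{gather*}
The index $L$ is omitted when it is fixed. By \eqref{ap} and Bernstein's inequality, $a+b\ls\eps$.

The local energy of the sinuous waves, at a distance $\ell\ge1$ around $x_0$, is
\[
E_{\ell,x_0}=\int\frac{\ell\,(W^2+|\nabla w|^2)}{(|x-x_0|+\ell)^2}.
\]
Put $\Lambda=\Lambda(L,\ell)=1+(L/\ell)^{1/2}$. Let $\cG_1$ and $\cG_2$ be the smallest constants such that
\begin{equation}\label{G}
\int_{I_L(t)}E_{\ell,x_0}\,ds\le\cG_1\,\Lambda L\,\eps^2\omega_L(t),\qquad b_L(t)\le\cG_2\,\eps\,\omega_L(t)
\end{equation}
for all scales $L$ and all $t\in[0,T]$, $\ell\ge1$, $x_0\in\R^2$. They are finite, because there are finitely many scales and $\omega_L\ge L^{-\gamma}$. Our goal is to bound them independently of $T$.

\begin{lem}\label{basic}
For every scale $L$,
\begin{gather}
\|h^\sharp\|_\infty\ls\delta,\qquad h^\natural=\cO(\kappa^{3/2}),\qquad\|(v,\nabla h^\flat)\|_4\ls L^{-1/2}q,\qquad\|\dt h\|_*\ls q/L,\label{b1}\\
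\int_{I_L^3(t)}q^2\,ds\ls(1+\cG_2)L^2\eps^2\omega_L(t),\label{b2}\\
|h^\sharp(0)|_0\ls L\eps\,\omega_L(t)\quad\text{if }t\le6L^2.\label{b3}
\end{gather}
\end{lem}

\begin{proof}
The first two bounds follow from \eqref{ap} and Lemma \ref{int}. Interpolation between $L^2$ and $L^\infty$ gives $\|P_L(\nabla h,hv)\|_4^2\ls\eps b/L$. By Lemma \ref{freq}(ii),
\[
\|(1-P_L)(hv)\|_4\ls L^{1/2}\|h\nabla v\|_2+\|v\otimes\nabla h\|_{4/3}\ls L^{1/2}\eps\kappa^2+\eps\|v\|_4 .
\]
Absorbing the last term gives the $L^4$ bound. Then $\dt h=-h\dv v-v\cdot\nabla h$ satisfies $\|\dt h\|_*\ls\eps\kappa^2+L^{-1/2}\eps\|v\|_4\ls q/L$.

For \eqref{b2}, the integral of $\kappa^4$ over $I_L^3(t)$ is $\ls\omega_L(t)$. That of $\kappa^{5/2}$ is $\ls L^{3/4}$, by H\"older's inequality and Proposition \ref{diss}. The term $\eps b$ is bounded by \eqref{G} and \eqref{down}. Finally $|h^\sharp(0)|_0\ls L\eps\beta(L)$, and \eqref{zero} gives \eqref{b3}.
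\end{proof}

\subsection{Short wave estimates for the thickness}
We first test \eqref{Veq} with a general field.

\begin{lem}\label{test}
Let $L$ be a scale, and let $\zeta(t,x)\in\R^2$ have spectrum in $\{1/L\le|\xi|\le2\}$. Assume that for some $A\ge1$
\begin{equation}\label{adm}
\|\zeta\|_\infty\ls A,\qquad|\nabla\zeta|_0\ls Aa,\qquad\|\dt\zeta\|_*\ls Aq/L .
\end{equation}
Then $|\ip V\zeta|\ls ALaq$ and
\[
\Big|\frac d{dt}\ip V\zeta+\frac12\ip{\sigma\Delta h+W^2}{\dv\zeta}\Big|\ls\frac{A(a+q)q}L .
\]
\end{lem}

\begin{proof}
In a pairing with $\zeta$ or $\dt\zeta$ we may replace $V$ by $V_1=(P_{1/2}-P_{2L})V$. By Lemmas \ref{tang} and \ref{freq}(i),
\[
\|V_1\|_2+L^{1/2}\|V_1\|_4\ls L\eps\kappa^2\le q,\qquad\|\zeta\|_2+L^{1/2}\|\zeta\|_4\ls ALa .
\]
This bounds $\ip V\zeta$ and $\ip V{\dt\zeta}$. It remains to pair the last four terms of \eqref{Veq} with $\zeta$. Using $a+b\ls1$, we have
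\begin{align*}
|\ip{v\cdot\nabla v}\zeta|&\le\|v\|_4|\nabla v|_0\|\zeta\|_4\ls Aaq^2/L\ls Aq^2/L,\\
|\ip{h^{-2}S\nabla h}\zeta|&\ls\eps\kappa^2\big(\|\nabla h^\flat\|_\infty|\zeta|_0+(a+|\nabla h^\natural|_0)\|\zeta\|_\infty\big)\ls A(a+q)q/L,\\
|\ip{\dv S_1+G}\zeta|&\ls\eps\kappa^2|\nabla\zeta|_1+\eps^2\kappa^{5/2}\|\zeta\|_\infty\ls A(a+q)q/L .\qedhere
\end{align*}
\end{proof}

The next lemma is a space-time inequality of Fefferman--Phong type (cf.\ \cite{Fef}) for the weight $W^2$.

\begin{lem}\label{trace}
Let $L$ be a scale, and let $I\subset I^3_L(t)$ be an interval of length at least $L^2/2$. If $f(s,x)$ has spectrum in $\{|\xi|\le2\}$, then
\[
\int_I|Wf|_0^2\,ds\ls\cG_1\eps^2\omega_L(t)\int_I\Big(|\nabla f|_0^2+L^{-2}|f|_0^2+L^2\|\p_sf\|_*^2\Big)ds .
\]
\end{lem}

\begin{proof}
Write $f=\sum f_\ell$ over the scales $\ell\le L$, with $f_\ell=(P_{\ell/2}-P_\ell)f$ for $\ell<L$ and $f_L=P_{L/2}f$. Fix $\ell$, and choose a scale $\lambda\in[\ell,L]$ comparable to $\ell^{3/4}L^{1/4}$. Divide $I$ into intervals $I'$ of length between $\lambda^2/2$ and $\lambda^2$, and divide $\R^2$ into squares $Q$ of side $\ell$. By \eqref{G} and \eqref{down},
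\[
\int_{I'}\int_QW^2\ls\cG_1\eps^2\lambda^2(\ell/\lambda)^{1/2}(L/\lambda)^\gamma\omega_L(t)\ls\cG_1\eps^2\lambda^2(\ell/L)^{1/32}\omega_L(t).
\]
Sobolev's inequality in time and Lemma \ref{freq}(iv) give
\[
\sum_Q\sup_{I'\times Q}|f_\ell|^2\ls\lambda^{-2}\int_{I'}\ell^{-2}\big(|f_\ell|_0^2+\lambda^4|\p_sf_\ell|_0^2\big)ds .
\]
We have $\ell^{-1}|f_\ell|_0\ls|\nabla f|_0+L^{-1}|f|_0$. By Bernstein's inequality,
\[
\ell^{-2}\lambda^4|\p_sf_\ell|_0^2\ls\ell L\cdot(L/\ell)\|\p_sf\|_*^2=L^2\|\p_sf\|_*^2 .
\]
Summing over $Q$ and $I'$ bounds $\int_I|Wf_\ell|_0^2\,ds$ by $(\ell/L)^{1/32}$ times the asserted right side. The triangle inequality in $L^2(I\times\R^2)$ sums these bounds over $\ell$.
\end{proof}

\begin{prop}\label{short}
For every scale $L$ and $L^2\le t\le T$,
\[
\int_{I^2_L(t)}(a^2+q^2)\,ds\ls(1+\cG_2+\eps^2\cG_1)L^2\eps^2\omega_L(t).
\]
\end{prop}

\begin{proof}
Let $\zeta=L^{-1}\nabla\Delta^{-1}h^{\sharp\sharp}$. By Lemmas \ref{freq}(iii) and \ref{basic}, it satisfies \eqref{adm} with $A=1$. Since $\ip{\Delta h}{h^{\sharp\sharp}}=-a^2$, Lemma \ref{test} gives
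\[
\frac\sigma2a^2\le L\frac d{ds}\ip V\zeta+\frac12\ip{W^2}{h^{\sharp\sharp}}+C(a+q)q .
\]
Choose a cutoff $0\le\theta(s)\le1$ supported in $[t-6L^2,t]$, equal to $1$ on $I_L^2(t)$, with $|\dot\theta|\ls L^{-2}$. Multiply by $\theta^2$ and integrate over $I=I_L^3(t)$. The derivative of the cutoff contributes at most $C\int_I\theta aq\,ds$. A boundary term occurs only at $s=0$, and only if $t\le6L^2$. By \eqref{b3} it is $\ls L\eps|h^\sharp(0)|_0\ls L^2\eps^2\omega_L(t)$.

The function $f=\theta^2h^{\sharp\sharp}$ satisfies $|\nabla f|_0+L^{-1}|f|_0+L\|\p_sf\|_*\ls\theta a+q$. So Lemma \ref{trace} gives
\[
\int_I|\ip{W^2}f|\,ds\ls\eps L\Big(\int_I|Wf|_0^2\,ds\Big)^{1/2}\ls\eps L\big(\cG_1\eps^2\omega_L(t)\big)^{1/2}\Big(\int_I(\theta^2a^2+q^2)\,ds\Big)^{1/2}.
\]
Young's inequality absorbs all terms containing $\theta a$, and \eqref{b2} concludes the proof.
\end{proof}

\subsection{The multiplier}
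Fix $\ell\ge1$ and let $r=|x|$. Let $f^\circ(r)$ be the mean of $f$ over the circle of radius $r$, and let $\tilde f=f-f^\circ$. Put
\begin{gather*}
X=\frac x{r+\ell},\qquad g(r)=\frac1{2(r+\ell)},\qquad Nf(r)=\int_r^\infty g_r(s)f^\circ(s)\,ds,\\
\cL f=gf+Nf,\qquad\cM f=X\cdot\nabla f+\cL f,
\end{gather*}
where $g_r=dg/dr$. Both $\cL$ and $\cM$ annihilate constants, and $\dv X=2g+\ell(r+\ell)^{-2}$. We shall use the Hardy inequality
\begin{equation}\label{hardy}
\|\mathcal Tf\|_p\le\tfrac p2\|f\|_p\quad(1\le p<\infty),\qquad\mathcal Tf(r)=\int_r^\infty|f|^\circ(s)\frac{ds}s .
\end{equation}
It follows from Minkowski's inequality applied to $\mathcal Tf(r)=\int_1^\infty|f|^\circ(rs)\,ds/s$.

\begin{lem}\label{mult}
\textup{(i)} $\|(r+\ell)Nf\|_p+\|(r+\ell)\cL f\|_p\ls\|f\|_p$ for $1\le p\le\infty$, and $|Nf|\ls(r+\ell)^{-3/2}\|f\|_4$.

\textup{(ii)} $\ip f{Nf}\le0$ for $f\in L^2\cap L^\infty$.

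\textup{(iii)} If $\nabla f\in H^2$, then $|\cM f|_0\ls|\nabla f|_0$, $|\nabla\cL f|_0\ls|(r+\ell)^{-1}\nabla f|_0$, and
\[
-\ip{\Delta f}{\cM f}\ge\frac14\int\frac{\ell\,|\nabla f|^2}{(r+\ell)^2}.
\]
\end{lem}

\begin{proof}
(i) We have $(r+\ell)|Nf|\le\mathcal Tf$, which settles $p<\infty$. The other two bounds follow from H\"older's inequality.

(ii) Since $\p_rNf=|g_r|f^\circ$ and $r/|g_r|=2r(r+\ell)^2$ is increasing,
\[
\ip f{Nf}=\pi\int_0^\infty\frac r{|g_r|}\,\p_r(Nf)^2\,dr=-\pi\int_0^\infty\p_r\Big(\frac r{|g_r|}\Big)(Nf)^2\,dr\le0 .
\]
There are no boundary terms, because $Nf$ is bounded and is $O(r^{-2})$ at infinity.

(iii) Direct computation gives
\[
\cL f=g\tilde f-\int_r^\infty g(s)\,\p_sf^\circ(s)\,ds,\qquad\nabla\cL f=g\nabla f+\tilde f\,\nabla g .
\]
Let $\nabla_{\!a}f$ be the angular part of the gradient. On each circle, Wirtinger's inequality bounds the $L^2$ norm of $\tilde f/r$ by that of $\nabla_{\!a}f$. With \eqref{hardy} this gives the two upper bounds. The matrix $\nabla X$ has radial eigenvalue $\ell(r+\ell)^{-2}$ and angular eigenvalue $(r+\ell)^{-1}$. Integration by parts therefore yields
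\[
-\ip{\Delta f}{\cM f}=\int\frac{\ell\,(\p_rf)^2}{2(r+\ell)^2}+\Big(\frac1{r+\ell}-\frac\ell{2(r+\ell)^2}\Big)|\nabla_{\!a}f|^2-\frac12\Delta g\,\tilde f^2 .
\]
The bracket is at least $\frac12(r+\ell)^{-1}$, and $\Delta g\le\frac12(r+\ell)^{-3}$. By Wirtinger's inequality the last term costs at most $\frac14\int(r+\ell)^{-1}|\nabla_{\!a}f|^2$.
\end{proof}

\subsection{The Morawetz estimate}

\begin{prop}\label{mor}
It holds that $\cG_1\ls1+\cG_2$.
\end{prop}

\begin{proof}
Fix a scale $L$ and $\ell\ge1$. By translation we may take $x_0=0$, and we write $E=E_{\ell,0}$.

\textbf{Step 1: The identity for the sinuous waves.} By \eqref{mass} and \eqref{wave},
\begin{align*}
\frac d{dt}\int hW\cM w={}&2\sigma\ip{\Delta w}{\cM w}+\int hW\cM W-\int f_2\cdot\nabla\cM w-\int f_1\dv(hWX)\\
&+\int hW\Big((v\cdot\nabla X-X\cdot\nabla v)\cdot\nabla w+v\cdot\nabla\cL w+\cL(f_1-v\cdot\nabla w)\Big).
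\end{align*}
We have $|\nabla X|\ls(r+\ell)^{-1}$ and $|(r+\ell)^{-1}(W,\nabla w)|_0=(E/\ell)^{1/2}$. Lemmas \ref{int} and \ref{mult} then give
\[
|\nabla\cM w|_0+|\dv(hWX)|_0\ls\eps\kappa+(E/\ell)^{1/2},\qquad|Wv|_0+|W\nabla w|_0+|f_1-v\cdot\nabla w|_0\ls\eps\kappa .
\]
Recall that $|f_1|_0+|f_2|_0+|\nabla v|_0\ls\eps\kappa^2$. So the last three integrals are $\ls\eps^2\kappa^3+\eps\kappa(E/\ell)^{1/2}$. Furthermore,
\[
\int hW\cM W=-\frac12\int\frac{\ell\,hW^2}{(r+\ell)^2}-\frac12\int W^2X\cdot\nabla h+\int hWNW .
\]
By Lemma \ref{mult}(iii) and Young's inequality, there is $c>0$ such that
\begin{equation}\label{M1}
\frac d{dt}\int hW\cM w+cE\le-\frac12\ip{W^2}{X\cdot\nabla h}+\int hWNW+C\Big(\frac{q^2}L+\frac{\eps^2\kappa^2}\ell\Big).
\end{equation}

\textbf{Step 2: Cancellation of the refraction term.} Write $\cM f=\dv(Xf)+\cB f$, where $\cB=\cL-\dv X$. Since $\|(r+\ell)^{-1}\|_4\ls\ell^{-1/2}$, Lemma \ref{mult}(i) gives
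\[
\|\cB f\|_{p_1}\ls\ell^{-1/2}\|f\|_p,\qquad\tfrac1{p_1}=\tfrac1p+\tfrac14,\quad\tfrac43\le p\le\infty .
\]
By Young's convolution inequality and Lemma \ref{freq}(iii), the operators
\begin{equation}\label{ops}
f\mapsto\mathcal Zf=(Xf)^\sharp+\nabla\Delta^{-1}(\cB f)^\sharp\qquad\text{and}\qquad f\mapsto L(\cM f)^\flat
\end{equation}
have norm $\ls\Lambda$ on $L^p$ for $\frac43\le p\le\infty$. The same then holds for the norm $\|\cdot\|_*$. Let $\zeta=\mathcal Zh^\sharp$. Then
\[
\dv\zeta=(\cM h^\sharp)^\sharp,\qquad|\nabla\zeta|_0\ls a+\ell^{-1/2}\|h^\sharp\|_4\ls\Lambda a .
\]
By Lemma \ref{basic}, \eqref{adm} holds with $A=\Lambda$. Moreover, $\ip{\Delta h}{\dv\zeta}=\ip{\Delta h^\sharp}{\cM h^\sharp}\le0$ by Lemma \ref{mult}(iii). Set
\[
\mathcal I=\int hW\cM w-\ip V\zeta .
\]
Lemma \ref{test} and \eqref{M1} give $|\mathcal I|\ls\eps^2+\Lambda Laq$ and
\begin{equation}\label{M2}
\frac{d\mathcal I}{dt}+cE\le\frac12\ip{W^2}{(\cM h^\sharp)^\sharp-X\cdot\nabla h}+\int hWNW+C\Big(\frac{\Lambda(a^2+q^2)}L+\frac{\eps^2\kappa^2}\ell\Big).
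\end{equation}
The term $X\cdot\nabla h^\sharp$ now drops out, because
\begin{equation}\label{cancel}
(\cM h^\sharp)^\sharp-X\cdot\nabla h=\cL h^\sharp-(\cM h^\sharp)^\flat-(\cM h^\sharp)^\natural-X\cdot\nabla h^\flat-X\cdot\nabla h^\natural .
\end{equation}

\textbf{Step 3: The remaining terms.} Paired with $W^2$, the last three terms of \eqref{cancel} contribute at most a multiple of
\[
|\nabla W^2|_0\,a+\eps^2b/L+|W^2|_0|\nabla h^\natural|_0\ls\eps^2\kappa^2a+\eps^2b/L+\eps^3\kappa^{5/2}\ls(a^2+q^2)/L .
\]
We split $h$ in $\int hWNW$ in the same way. First,
\[
\Big|\int h^\natural WNW\Big|\le|h^\natural|_0\|W\|_\infty|NW|_0\ls q^2/L .
\]
Next let $k=\sqrt{h^\flat}$, so that $\|\nabla k\|_\infty\ls b/L$. If $|x'|=s\ge|x|$, then $|k(x)-k(x')|\ls sb/L$. Hence $|kNW-N(kW)|\ls(b/L)\mathcal TW$. By Lemma \ref{mult}(ii) and \eqref{hardy},
\[
\int h^\flat WNW\le\ip{kW}{N(kW)}+C\eps^2b/L\le Cq^2/L .
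\]

For the terms containing $h^\sharp$, introduce the weight
\[
\rho(r)=(r+\ell)^{-1}\min\{1,L/(r+\ell)\}^{1/2}.
\]
We have $\|h^\sharp\|_\infty\ls\delta$ and $\|h^\sharp\|_4\ls\delta L^{1/2}$. So Lemma \ref{mult}(i) gives $|Nh^\sharp|\ls\delta\rho$ everywhere. In the region $r+\ell\le L$ we also have $|gh^\sharp|\ls\delta\rho$. For $r$ in this region and $s\ge r$,
\[
\rho(r)^{-1/2}(s+\ell)^{-2}\le s^{-1}\rho(s)^{1/2}.
\]
Thus $\rho^{-1/2}|NW|\le\mathcal T(\rho^{1/2}W)$ there. By \eqref{hardy}, the integral of $|h^\sharp WNW|$ over this region is $\ls\delta\int\rho W^2$. In the region $r+\ell>L$, Lemma \ref{mult}(i) bounds the integral of $|h^\sharp W|(g|W|+|NW|)$ by $C\eps L^{-1}|Wh^\sharp|_0$. With $f=L(\cM h^\sharp)^\flat$, inequality \eqref{M2} becomes
\begin{equation}\label{M3}
\frac{d\mathcal I}{dt}+cE\le C\Big(\delta\int\rho W^2+\frac\eps L\big(|Wh^\sharp|_0+|Wf|_0\big)+\frac{\Lambda(a^2+q^2)}L+\frac{\eps^2\kappa^2}\ell\Big).
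\end{equation}

\textbf{Step 4: Integration in time.} Let $L^2\le t\le T$. Put $I=I^2_L(t)$, $\Theta=\Lambda L\eps^2\omega_L(t)$ and $\cG'=1+\cG_2+\eps^2\cG_1$. We integrate the four terms on the right of \eqref{M3} over $I$.

With $\ell_j=2^j\ell$ we have $\rho\ls\sum_{j\ge0}\min\{1,L/\ell_j\}^{1/2}\ell_j(r+\ell_j)^{-2}$. Also $\min\{1,L/\ell_j\}^{1/2}\Lambda(L,\ell_j)\le2(L/\ell_j)^{1/2}$. Cover $I$ by five intervals of the form $I_L(s)$ with $s\in I$. Then \eqref{G} and \eqref{down} give
\[
\int_I\int\rho W^2\ls\cG_1\Theta .
\]
By Lemmas \ref{basic} and \ref{mult}(iii) and the bound for the operators \eqref{ops}, both $f$ and $h^\sharp$ satisfy
$|\nabla\,\cdot|_0+L^{-1}|\cdot|_0+L\|\p_s\cdot\|_*\ls\Lambda(a+q)$.
By Lemma \ref{trace} and Proposition \ref{short}, the second term contributes at most
\[
C\eps\big(\cG_1\eps^2\omega_L(t)\big)^{1/2}\Lambda\big(\cG'L^2\eps^2\omega_L(t)\big)^{1/2}\ls\cG'\Theta .
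\]
The third term contributes $C\cG'\Theta$, by Proposition \ref{short}. By Proposition \ref{diss}, the fourth contributes $C\eps^2L/\ell\ls\eps^2\Lambda L^{1/2}\le\Theta$.

Now multiply \eqref{M3} by a nonnegative cutoff supported in $[t-5L^2,t-\frac12L^2]$, equal to $1$ on $I^1_L(t)$, with derivative $O(L^{-2})$. The derivative of the cutoff contributes
\[
CL^{-2}\int_I(\eps^2+\Lambda Laq)\,ds\ls\cG'\Theta .
\]
If there is a boundary term at $s=0$, then $t\le5L^2$. By \eqref{b3} it is $\ls\eps^2+\eps\Lambda|h^\sharp(0)|_0\ls\Theta$. Since $\eps\le\delta$, we obtain
\[
\int_{I^1_L(t)}E\,ds\ls(1+\cG_2+\delta\cG_1)\,\Lambda L\eps^2\omega_L(t).
\]
This is also true for $t<L^2$, when the interval is empty.

Finally,
\begin{equation}\label{whitney}
I_L(t)\subset I_1(t)\cup\bigcup_{\text{scales }\lambda<L}I^1_\lambda(t).
\end{equation}
The first interval contributes $O(\eps^2)$. For the others, $\Lambda(\lambda,\ell)\le\Lambda(L,\ell)$, and $\sum_{\lambda<L}\lambda\omega_\lambda(t)\ls L\omega_L(t)$ by \eqref{down}. Hence $\cG_1\ls1+\cG_2+\delta\cG_1$, and the last term is absorbed.
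\end{proof}

\section{A priori estimates}\label{s6}

\subsection{Long wave estimates}

\begin{lem}\label{local}
For every scale $\lambda$, every $t\in[0,T]$ and every disc $B$ of radius $\lambda$,
\[
\int_{I_\lambda(t)}\int_B\big(|v|^2+|\nabla h|^2+|\nabla w|^2\big)\ls(1+\cG_2)\lambda^2\eps^2\omega_\lambda(t).
\]
\end{lem}

\begin{proof}
For $\nabla w$, use \eqref{G} with $\ell=L=\lambda$ and Proposition \ref{mor}. For a scale $L<\lambda$, \eqref{b1} gives
\[
\int_B(|v|^2+|\nabla h|^2)\ls\lambda\|(v,P_L\nabla h)\|_4^2+a_L^2+\eps^2\kappa^3\ls(\lambda/L)(a_L^2+q_L^2).
\]
By Propositions \ref{short} and \ref{mor}, the integral of this over $I_L^1(t)$ is $\ls(1+\cG_2)\lambda L\eps^2\omega_L(t)$. Sum over $L$ using \eqref{whitney} and \eqref{down}.
\end{proof}

\begin{prop}\label{long}
It holds that $\cG_2\ls1$.
\end{prop}

\begin{proof}
Fix a scale $L$ and a point $(t,x_0)$. We freeze the thickness at $h_*=P_Lh(t,x_0)\in[\frac12,\frac32]$. We use the identities
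\[
h\nabla\Delta h=h_*\nabla\Delta h+\tfrac12\nabla\Delta(h-h_*)^2-\nabla|\nabla h|^2-\Delta h\nabla h,
\]
$\Delta f\nabla f=\dv(\nabla f\otimes\nabla f-\frac12|\nabla f|^2I)$, and $h\,\sg v=\sg(hv)-\frac12(v\otimes\nabla h+\nabla h\otimes v)$. By \eqref{mass} and \eqref{mom}, the vector $Z=(Z_1,Z_2)=(\nabla h,\Pi)$ solves
\begin{align*}
\dt Z_1&=(\Delta-\nabla\dv)Z_1-\nabla\dv Z_2+\nabla\Delta K,\\
\dt Z_2&=\tfrac\sigma2h_*\nabla\dv Z_1+\mu(\Delta+3\nabla\dv)Z_2\\
&\qquad+\dv Q+\tfrac\sigma4\nabla\Delta(h-h_*)^2+\dv\cR+\nabla\dv F-4\mu\nabla\Delta K,
\end{align*}
where $|Q|\ls|v|^2+|\nabla h|^2+|\nabla w|^2$. The term $(\Delta-\nabla\dv)Z_1$ vanishes; we added it to make the system parabolic.

The symbol $\mathsf A(\xi)$ of the part that is linear in $Z$ is a homogeneous quadratic polynomial. On components perpendicular to $\xi$, its eigenvalues are $-|\xi|^2$ and $-\mu|\xi|^2$. On components parallel to $\xi$, it has trace $-4\mu|\xi|^2$ and determinant $\frac\sigma2h_*|\xi|^4$. So $e^{\mathsf A(\xi)}$ is a Schwartz function, uniformly in $h_*$. By scaling, the kernel $\Gamma_\tau$ of $P_{L/2}e^{\tau\mathsf A(D)}$ has the form $L_\tau^{-2}\Gamma(x/L_\tau)$. Here $L_\tau=\sqrt{L^2+\tau}$, and $\Gamma$ ranges over a bounded subset of the Schwartz class.

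We estimate $L|P_{L/2}Z(t,x_0)|$ by Duhamel's formula. The initial data contribute at most $C(L/L_t)\eps\beta(L_t)\ls\eps\omega_L(t)$. By \eqref{ap} and Proposition \ref{diss}, the terms containing $K$, $F$ and $\cR$ contribute at most
\[
CL\int_0^tL_{t-s}^{-3}\big(\|e\|_2+\eps^2\kappa\big)\,ds\ls\eps L^{-1}+\eps^2L^{-1/2}\ls\eps\omega_L(t).
\]
For the two remaining terms we split the time integral dyadically according to the size of $L_{t-s}$. With $\nu_\lambda(x)=(1+|x-x_0|/\lambda)^{-5}$, they contribute at most
\begin{equation}\label{duh}
C\sum_{\text{scales }\lambda\ge L}\frac L{\lambda^3}\int_{I_\lambda(t)}\int\nu_\lambda\big(|Q|+\lambda^{-2}|h-h_*|^2\big).
\end{equation}

By Lemma \ref{freq}(ii), $\int\nu_\lambda|h-P_\lambda h|^2\ls\lambda^2\int\nu_\lambda|\nabla h|^2$. The definition of $b_\lambda$ and \eqref{mass} give
\[
\lambda\|\nabla P_\lambda h\|_\infty+\lambda^2\|\dt P_\lambda h\|_\infty+\|(P_\lambda-P_{2\lambda})h\|_\infty\ls b_\lambda .
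\]
Also $b_\lambda^2\ls\eps b_\lambda\le\cG_2\eps^2\omega_\lambda$. We pass from $P_\lambda h(s,x)$ to $h_*$ by changing first $s$ to $t$, then $x$ to $x_0$, and then $\lambda$ to $L$ in dyadic steps. By \eqref{up} and \eqref{down}, for $s\in I_\lambda(t)$,
\[
|P_\lambda h(s,x)-h_*|^2\ls(1+|x-x_0|/\lambda)^2(\lambda/L)^{2\gamma}\cG_2\,\eps^2\omega_L(t).
\]
Together with Lemma \ref{local} and \eqref{up}, these estimates bound \eqref{duh} by
\[
C\sum_{\lambda\ge L}(L/\lambda)^{1-2\gamma}(1+\cG_2)\eps^2\omega_L(t)\ls(1+\cG_2)\eps^2\omega_L(t).
\]
Lastly, $hv=\Pi-\nabla K$ and $L\|P_{L/2}\nabla K\|_\infty\ls\eps/L$. Taking the supremum over $L$, $t$ and $x_0$, we get $\cG_2\ls1+\eps\cG_2$, which proves the claim.
\end{proof}

\subsection{Control of the thickness}

\begin{thm}\label{thick}
Assume \eqref{ap} with $\delta$ sufficiently small. Then for every $\tau\in[0,T]$,
\begin{equation}\label{th1}
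\|P_1h(T)-P_{\sqrt{1+T}}\,h(0)\|_\infty\ls\eps\Big(\int_{T-\tau}^T\kappa\,dt+(1+\tau)^{-\gamma/2}+\beta(\sqrt{1+T})+\int_0^T\kappa^4dt\Big).
\end{equation}
In particular,
\begin{equation}\label{th2}
\|h(T)-1\|_\infty\ls\eps+\|h(0)-1\|_\infty .
\end{equation}
\end{thm}

\begin{proof}
Let $L=L(t)=\sqrt{1+T-t}$, and let $\lambda$ be the scale in $(L/2,L]$. By \eqref{mass},
\[
\frac d{dt}P_Lh=-\frac1{2L}(\nabla\chi)(LD)\cdot Dh-\dv P_L(hv).
\]
The symbol of $P_{\lambda/2}$ equals $1$ on the support of $\chi(L\,\cdot)$. Hence the right side is bounded in $L^\infty$ by $Cb_\lambda/L^2$. On $[T-\tau,T]$ we use $b_\lambda/L^2\ls\|U\|_\infty\ls\eps\kappa$. On $[0,T-\tau]$ we use $b_\lambda\ls\eps\omega_L(t)$, which follows from Proposition \ref{long} and \eqref{down}. Along this path $L_t=\sqrt{1+T}$. The three terms of \eqref{omega} therefore give
\begin{gather*}
\int_0^{T-\tau}\frac{dt}{(1+T-t)^{1+\gamma/2}}\ls(1+\tau)^{-\gamma/2},\qquad
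\beta(\sqrt{1+T})\int_0^T\frac{(1+T-t)^{\gamma-1}}{(1+T)^\gamma}\,dt\ls\beta(\sqrt{1+T}),\\
\int_0^T\kappa(s)^4\int_s^T\frac{(1+T-t)^{\gamma-1}}{(1+T-s)^\gamma}\,dt\,ds\ls\int_0^T\kappa^4ds .
\end{gather*}
This proves \eqref{th1}. For \eqref{th2}, take $\tau=0$, and use Proposition \ref{diss} and $\|h-P_1h\|_\infty\ls\|\nabla h\|_\infty\ls\eps$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps=\cE(0)$. If $\eps=0$ the data form an equilibrium, so assume $\eps>0$. Fix $\delta\le\delta_0$ so small that Sections \ref{s4}--\ref{s6} apply with the constants of Proposition \ref{cont}, and take $\eps_0\ll\delta$.

By Proposition \ref{loc} and \eqref{emb}, \eqref{m1} holds on $[0,1]$. Suppose that the solution exists on $[0,n]$, $n\ge1$, with $\|h-1\|_\infty\le\delta/2$. By Proposition \ref{cont} it extends to $[0,n+1]$. Since $\|\dt h\|_\infty\ls\eps$, the assumptions \eqref{ap} hold on $[1,n+1]$. Applying \eqref{th2} with time origin $1$, we get
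\[
\|h(t)-1\|_\infty\le C(\eps+\|h_0-1\|_\infty)\le\delta/2,\qquad1\le t\le n+1 .
\]
By induction the solution is global and satisfies \eqref{m1} and \eqref{m2}. Uniqueness follows from Proposition \ref{loc}.

Lemmas \ref{int} and \ref{korn} give $\|u\|_\infty+\|\nabla\eta\|_\infty\ls\eps\kappa$. So \eqref{m3} follows from Proposition \ref{diss}. By Proposition \ref{cont}, these two norms are Lipschitz functions of $t\ge1$. Hence they tend to zero, and so does $\|h-P_1h\|_\infty$.

Now apply \eqref{th1} with an arbitrary time origin $t_0\ge1$. Let first $T\to\infty$ and then $\tau\to\infty$. Since $\kappa\in L^4(1,\infty)$ and $\beta$ vanishes at infinity,
\[
\limsup_{t\to\infty}\|h(t)-P_{\sqrt{1+t-t_0}}\,h(t_0)\|_\infty\ls\eps\int_{t_0}^\infty\kappa^4dt .
\]
We may replace $h(t_0)$ by $h_0$, because their difference lies in $L^2$. We may then replace $P_{\sqrt{1+t-t_0}}$ by $P_{\sqrt t}$, because the difference of their kernels tends to zero in $L^1$. Letting $t_0\to\infty$ proves \eqref{m4}.
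\end{proof}

\begin{proof}[Proof of Theorem \ref{twod}]
Here $x\in\R$ and $u=(u_1,u_2)$. Fix $B\in C_c^\infty(\R)$ with $\|B_x\|_2=1$. For large $L$ put
\[
A(x)=\p_x\big(B(x/L)\big),\qquad\psi=(A,-yA_x).
\]
Take $\eta_{0,\pm}=\pm\frac12$ and $u_0=\psi$. Then $\|u_0\|_{H^m}\ls L^{-1/2}$ for all $m$.

Let $c\le\delta_0$, and suppose that $\|h-1\|_\infty<c$ as long as the solution exists. By Propositions \ref{loc} and \ref{cont}, the solution is then global, and
\[
\sup_{t\ge0}\big(\|u\|_2^2+\|\p_x\eta\|_2^2\big)+\int_0^\infty\|\sg u\|_2^2\,dt\ls L^{-1}.
\]
By uniqueness it is symmetric about $y=0$. Thus $\eta_\pm=\pm h/2$, and $|y|\le1$ in $\Omega(t)$.

Use the time independent field $\psi$ in \eqref{weak}. In $\Omega(t)$ we have $\|\nabla_{x,y}\psi\|_\infty\ls L^{-2}$ and $\|\sg\psi\|_2\ls L^{-3/2}$. On the faces $\psi\cdot\cN_\pm=-A\p_x\eta_\pm-\eta_\pm A_x$, and $H(\eta_\pm)\p_x\eta_\pm=-\p_x(1+|\p_x\eta_\pm|^2)^{-1/2}$. After an integration by parts, the capillary term is at most
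\[
C\big(\|A_x\|_\infty\|\p_x\eta\|_2^2+\|A_{xx}\|_2\|\p_x\eta\|_2\big)\ls L^{-3}.
\]
Therefore
\[
\Big|\frac d{dt}\int_{\Omega(t)}u\cdot\psi\Big|\ls L^{-3}+L^{-3/2}\|\sg u\|_2 .
\]
On $[0,\nu L^2]$, with $\nu\le1$, the integral $\int_{\Omega(t)}u\cdot\psi$ thus changes by at most $C\sqrt\nu/L$. Initially it is at least $\|A\|_2^2=1/L$. Its part $\int_{\Omega(t)}u_2\psi_2$ is $O(L^{-2})$. For a small fixed $\nu$ and all large $L$, conservation of volume gives
\[
\frac d{dt}\int_\R h\,B(x/L)\,dx=\int_{\Omega(t)}u_1A\ge\frac1{2L},\qquad0<t\le\nu L^2 .
\]
Hence $\|h(\nu L^2)-1\|_\infty\ge\nu/(2\|B\|_1)$. This is a contradiction if $c=\min\{\delta_0,\nu/(2\|B\|_1)\}$.
\end{proof}

\appendix
\section{Analytic tools}

\subsection{Frequency localization}

\begin{lem}\label{freq}
Let $L,\ell\ge1$, with $L$ a power of $2$.

\textup{(i)} If $f\in H^1$ has spectrum in $\{|\xi|\ge1/(2L)\}$, then $\|f\|_2+L^{1/2}\|f\|_4\ls L\|\nabla f\|_2$.

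\textup{(ii)} We have $(1-P_L)f=k_L*\nabla f$, with $|k_L(x)|\ls|x|^{-1}(1+|x|/L)^{-10}$. If $\nabla f=g_1+g_2$, then
$\|(1-P_L)f\|_4\ls L^{1/2}\|g_1\|_2+\|g_2\|_{4/3}$.

\textup{(iii)} The kernel of $\nabla\Delta^{-1}(P_1-P_L)$ has $L^1$ norm $\ls L$ and $L^{4/3}$ norm $\ls L^{1/2}$.

\textup{(iv)} If $f$ has spectrum in $\{|\xi|\le4/\ell\}$, and $Q$ runs over a grid of squares of side $\ell$, then $\sum_Q\sup_Q|f|^2\ls\ell^{-2}\|f\|_2^2$.
\end{lem}

\begin{proof}
Part (i) follows from Plancherel's theorem and $\|f\|_4^2\ls\|f\|_2\|\nabla f\|_2$. For (ii), the fundamental theorem of calculus gives $k_1(x)=x\int_0^1s^{-3}\check\chi(x/s)\,ds$, and $k_L=L^{-1}k_1(\cdot/L)$. Then use Young's inequality for $g_1$ and the Hardy--Littlewood--Sobolev inequality for $g_2$. For (iii), the kernel of $\nabla\Delta^{-1}(P_\lambda-P_{2\lambda})$ has $L^p$ norm $C_p\lambda^{2/p-1}$; sum over dyadic $\lambda<L$. For (iv), apply the rescaled embedding $H^2\subset L^\infty$ on each square and sum.
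\end{proof}

\subsection{Extension and product estimates}
Let $\mathbb A$ be the space of functions on $\Omega$ with finite norm $\|B\|_{\mathbb A}=\|B\|_\infty+\|\nabla_{x,z}B\|_{0,3/2}$.

\begin{lem}\label{prod}
The space $\mathbb A$ is a Banach algebra. It acts boundedly by multiplication on $L^\infty_zH^2_x$, on $H^{1,-2}$, and on $H^{0,s}$ for $|s|\le2$. Moreover,
\begin{gather*}
\|\cP g\|_{L^\infty_zH^s_x}\ls|g|_s,\qquad\|\cP g\|_{1,s}\ls|g|_{s+1/2},\qquad\|\nabla_{x,z}^2\varphi\|_{0,s}\ls|\nabla\eta|_{s+1/2},\\
\|\nabla_{x,z}\Phi-I\|_{\mathbb A}\ls\|h-1\|_\infty+|\nabla\eta|_2 .
\end{gather*}
\end{lem}

\begin{proof}
We use the trace inequality $\|f\|_{L^\infty_zH_x^{s+1/2}}\ls\|f\|_{1,s}$. It shows that $\nabla B\in L^\infty_zH^1_x$. So $B(\cdot,z)$ is a multiplier on $H^2(\R^2)$, uniformly in $z$. By duality and interpolation it is a multiplier on $H^s(\R^2)$ for $|s|\le2$. This gives the algebra property and the actions on $L^\infty_zH^2_x$ and $H^{0,s}$. If $\psi\in H^{1,-2}$, then $\psi\in L^\infty_zH^{-3/2}_x$. Since $H^{3/2}\cdot H^{-3/2}\subset H^{-3/2}$, we get $\psi\nabla_{x,z}B\in H^{0,-3/2}$, and so $B\psi\in H^{1,-2}$.

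The bounds for $\cP$ follow from Plancherel's theorem. For $\varphi$, write
\[
\varphi=w+zh+\sum_\pm(\tfrac12\pm z)(P_{1/2\mp z}-1)\eta_\pm .
\]
The symbols in the sum vanish for $|\xi|\le1$. Hence $\nabla\varphi=\cP\nabla\eta$ and $\p_z\varphi-h$ are sums of terms $m(z,D)\nabla\eta_\pm$ with
\[
|m|\ls1,\qquad\|m(\cdot,\xi)\|_{L^2_z}\ls\langle\xi\rangle^{-1/2},\qquad\|\p_zm(\cdot,\xi)\|_{L^2_z}\ls\langle\xi\rangle^{1/2}.
\]
Plancherel's theorem and $H^2(\R^2)\subset L^\infty$ complete the proof.
\end{proof}

\subsection{Maximal regularity}

\begin{lem}\label{mr}
Let $\XX_1\subset\XX_0$ be densely embedded Hilbert spaces, and let the bounded operator $\cA:\XX_1\to\XX_0$ satisfy the conclusion of Lemma \ref{res}. Let $1<p<\infty$, $T<\infty$ and $\XX_{\rm tr}=(\XX_0,\XX_1)_{1-1/p,p}$. Then $L^p(0,T;\XX_1)\cap W^{1,p}(0,T;\XX_0)$ embeds in $C([0,T];\XX_{\rm tr})$. The map $\bU\mapsto(\dt\bU+\cA\bU,\bU(0))$ is an isomorphism from this space onto $L^p(0,T;\XX_0)\times\XX_{\rm tr}$.
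\end{lem}

\begin{proof}
The resolvent bound says that $-\cA$ generates an analytic semigroup on $\XX_0$. The statement is then de Simon's theorem \cite{dS} combined with the trace method of interpolation; see \cite[Chapter 3]{PS}.
\end{proof}

\end{document}
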